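\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Sol}{\mathbf{S}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Potimes}{\overset{+}{\otimes}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

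\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Fourier Transforms of Holonomic D-modules,\\
Stokes Walls and the Exact Range\\
of the Stationary Phase Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takeuchi described the enhanced solution complex of the Fourier transform of an exponentially twisted holonomic D-module, over a contractible open set $V$, as a direct sum of exponentials. Because of the Stokes phenomenon such a decomposition need not exist, and we determine when it does. For arbitrary holonomic D-modules we give a necessary and sufficient condition on $V$. In dimension at least two we also characterize the holonomic D-modules for which every contractible $V$ is allowed. Finally, for a class which contains the exponentially twisted modules and is stable under extensions and Fourier transform, we prove that the decomposition exists, canonically and functorially, on every domain avoiding a movable system of walls.
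\end{abstract}

\section{Introduction}\label{sec:1}

Let $X=\CC^N_z$ and let $Y=\CC^N_w$ be its dual. The substitution $z_i\mapsto-\partial_{w_i}$, $\partial_{z_i}\mapsto w_i$ turns an algebraic holonomic $\SD_X$-module $\SM$ into a holonomic $\SD_Y$-module $\SM^\wedge$, its Fourier transform. For $N=1$ there is a large literature on the exponential factors and the Stokes structure of $\SM^\wedge$; see \cite{Mal91,Sab08,DK18,DHMS20,Moc18,KT23}. In higher dimensions, Ito and Takeuchi \cite{IT20} treated regular $\SM$ by means of the irregular Riemann-Hilbert correspondence of D'Agnolo and Kashiwara \cite{DK16}. Takeuchi \cite{Tak22} went on to the exponentially twisted modules $\SN\otimes\SE^f_{U|X}$, where $\SN$ is regular holonomic and $f$ is a rational function, regular on the complement $U$ of a hypersurface. His main theorem writes the enhanced solution complex of $\SM^\wedge$ over an open set $V$ as a direct sum of exponentials. Our purpose is to find out for which $V$, and for which $\SM$, such a decomposition exists.

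\medskip
We first recall the statement, in a wider setting. For a regular holonomic D-module $\SR$ on $X\times\CC_\tau$, put
\[
\Ex(\SR):=\mathbf{D}\mathrm{pr}_*(\SR\otimes\SE^{-\tau}),\qquad \mathrm{pr}:X\times\CC\longrightarrow X .
\]
This is a holonomic $\SD_X$-module.

\begin{definition}\label{def-origin}
A holonomic $\SD_X$-module $\SM$ is \emph{of exponential origin} if it has a finite filtration whose successive quotients are of the form $\Ex(\SR_j)$, with $\SR_j$ regular holonomic.
\end{definition}

The module $\SN\otimes\SE^f_{U|X}$ equals $\Ex(\SR)$, where $\SR$ is the direct image of $\SN|_U$ by $z\mapsto(z,-f(z))$. Hence all modules with exponentially twisted composition factors are of exponential origin.

Cut the characteristic cycle of $\bigoplus_j\SR_j$ by $\{\tau^*=1\}$ and push the result forward to $T^*X=X\times Y$. This gives a Lagrangian cycle $\mathrm{CC}_{\mathrm{irr}}(\SM)$, which in the exponentially twisted case is the irregular characteristic cycle of \cite{Tak22}. Let $\Lambda$ be its support, and let $\Omega\subset Y$ be a non-empty Zariski open set over which the projection $q:\Lambda\to Y$ is a finite unramified covering. Locally on $\Omega$ we denote the sheets by $w\mapsto(\zeta^{(i)}(w),w)$ $(1\le i\le d)$ and their multiplicities by $m(i)$, and we choose holomorphic functions $g_i$ with $dg_i=-\langle\zeta^{(i)},dw\rangle$.

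Let $\overline Y=\PP^N$. For an open set $V\subset Y$ and a continuous function $\varphi:V\to\RR$ we write
\[
\Sol_V(\SM^\wedge):=\pi^{-1}\CC_V\otimes Sol^{\rmE}_{\overline Y}(\widetilde{\SM^\wedge}),\qquad
\EE^\varphi_V:=\CC^{\rmE}_{\overline Y}\Potimes\CC_{\{w\in V,\ t+\varphi(w)\ge0\}} .
\]
Here $\widetilde{\SM^\wedge}$ is the direct image of $\SM^\wedge$ on $\overline Y$, and $\pi:\overline Y\times\RR\to\overline Y$ is the projection. According to \cite[Theorem 1.4]{Tak22}, there is an isomorphism
\begin{equation}\label{eq-main}
\Sol_V(\SM^\wedge)\simeq\bigoplus_{i=1}^d\bigl(\EE_V^{\Re g_i}\bigr)^{\oplus m(i)}
\end{equation}
for every exponentially twisted $\SM$ and every contractible open set $V\subset\Omega$. This can fail when $V$ reaches the boundary of $\Omega$ in $\overline Y$.

\begin{example}\label{ex-airy}
Let $N=1$ and $\SM=\SE^{z^3/3}$. Then $\SM^\wedge$ is the Airy equation $u''=wu$, and we have $\Omega=\CC^*$ and $g_{1},g_2=\pm\frac23w^{3/2}$. In each of the three sectors $|\arg w-2\pi k/3|<\pi/3$ the decaying solutions form a line, and these three lines are distinct. Suppose that $V$ contains an unbounded piece of a ray from each sector. By Proposition \ref{prop-norm}, the isomorphism \eqref{eq-main} would then give a basis of the two-dimensional solution space with a vector on each of the three lines. So \eqref{eq-main} is false for $V=\CC\setminus\RR_{\le0}$.
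\end{example}

The proof in \cite{Tak22} decomposes the complex on each line $\{w\}\times\RR$. The Stokes phenomenon obstructs its last step, where these decompositions are assembled over $V$. Our first theorem supplies the missing condition, for a larger class of modules and with a stronger conclusion.

\begin{theorem}\label{thm-A}
Let $\SM$ be of exponential origin. Then $\SM^\wedge|_\Omega$ is an integrable connection; let $L$ be its local system of solutions. There is a multivalued algebraic function on $\Omega$, with branches
\[
g_{ik}=g_i+a_{ik}\qquad(1\le i\le d,\ \ 1\le k\le n_i,\ \ a_{ik}\in\CC),
\]
which has the following property. Let $V\subset\Omega$ be any connected open set admitting a continuous function $\theta:V\to[-\pi/2,\pi/2]$ such that
\begin{equation}\label{eq-wall}
g_{ik}(w)-g_{jl}(w)\notin e^{\ii\theta(w)}\RR\qquad(w\in V,\ i\ne j).
\end{equation}
Then the $g_i$ are single-valued on $V$, and there is a decomposition $L|_V=\bigoplus_iL_i$ into local systems of ranks $m(i)$ which induces an isomorphism
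\[
\Sol_V(\SM^\wedge)\simeq\bigoplus_{i=1}^d\pi^{-1}L_i\otimes\EE_V^{\Re g_i}.
\]
The decomposition depends only on $\SM$ and $\theta$, and morphisms of D-modules preserve it.

If $\SM=\Ex(\SR)$, one may take for the $-g_{ik}(w)$ the values of $\tau+\langle z,w\rangle$ at the points $(z,\tau;w,1)$ of the characteristic variety of $\SR$.
\end{theorem}

In the exponentially twisted case these are the critical values of $\langle z,w\rangle-f(z)$ considered in \cite{Tak22}, including those at points of indeterminacy. For a constant angle, \eqref{eq-wall} defines a dense open subset of $\Omega$, and finitely many constant angles cover the complement of the hypersurfaces $g_{ik}=g_{jl}$. The interval $[-\pi/2,\pi/2]$ cannot be enlarged (Example \ref{ex-sharp}).

\medskip
The next two theorems concern \emph{arbitrary} holonomic modules. There $\Omega$ denotes any non-empty Zariski open set on which $\SM^\wedge$ is an integrable connection, say of rank $r$. In Section \ref{sec:2} we attach to a non-zero solution $u$ a function $\nu_w(u)$, well defined up to a bounded error, which measures its exponential growth. We write $\det\nu$ for the corresponding function of the Wronskian. Along a real analytic arc tending to a point of $\overline Y$, the solutions are filtered by their growth. We call this filtration the Stokes filtration of the arc.

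\begin{theorem}\label{thm-B}
Let $\SM$ be any holonomic $\SD_X$-module, $V\subset\Omega$ a simply connected domain, and $E$ the space of solutions of $\SM^\wedge$ on $V$.
\begin{enumerate}
\item[\rm(i)] Let $\varphi_1,\dots,\varphi_r$ be continuous real functions on $V$. Let $E_k$ be the space of those $u\in E$ for which $\nu(u)-\varphi_k$ is bounded from above. Then $\Sol_V(\SM^\wedge)\simeq\bigoplus_k\EE_V^{\varphi_k}$ if and only if $\sum_k\varphi_k-\det\nu$ is bounded and
\[
\dim\sum_{k\in I}E_k\ge\#I\qquad\text{for all }I\subset\{1,\dots,r\}.
\]
\item[\rm(ii)] Suppose that $V$ is subanalytic in $\overline Y$. Then such an isomorphism exists for some $\varphi_1,\dots,\varphi_r$ if and only if one basis of $E$ splits the Stokes filtrations of all arcs in $V$.
\end{enumerate}
\end{theorem}

An extension of \eqref{eq-main} to all holonomic modules is proposed as a goal in \cite{Tak22}. The following theorem determines exactly how far this is possible if all contractible $V$ are kept.

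\begin{theorem}\label{thm-C}
Let $N\ge2$ and let $\SM$ be any holonomic $\SD_X$-module. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] For every contractible open set $V\subset\Omega$, the object $\Sol_V(\SM^\wedge)$ is a direct sum of objects $\EE_V^\varphi$ with $\varphi$ continuous.
\item[\rm(b)] On some finite \'etale covering of $\Omega$, the pull-back of $\SM^\wedge$ is a direct sum of connections $\SA_\chi$ such that each connection $\End(\SA_\chi)$ is regular.
\end{enumerate}
If $\SM$ is of exponential origin and $\Omega$ is as in Theorem \ref{thm-A}, they are also equivalent to each of the following.
\begin{enumerate}
\item[\rm(c)] The isomorphism \eqref{eq-main} holds for every contractible open set $V\subset\Omega$.
\item[\rm(d)] We have $\SM^\wedge|_\Omega\simeq q_*(\SE^g\otimes\SK)$. Here $g$ is a regular function on $q^{-1}(\Omega)$ whose branches are the $g_i$ up to constants, and $\SK$ is a regular connection of rank $m(i)$ on the $i$-th sheet.
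\end{enumerate}
\end{theorem}

For $\SM=\Ex(\SR)$ these conditions can be tested on the thimbles at a single general point $w$ (Proposition \ref{prop-point}). They are very restrictive.

\begin{corollary}\label{cor-poly}
Let $N\ge2$ and let $f$ be a polynomial whose gradient map $X\to Y$ is finite. Then \eqref{eq-main} holds for $\SM=\SE^f$ and all contractible $V\subset\Omega$ if and only if the gradient map is an isomorphism. In particular it fails for a general polynomial of any degree $\ge3$.
\end{corollary}

The construction behind Theorem \ref{thm-A} is that of Lefschetz thimbles, which we take from Pham \cite{Pha83} and Malgrange \cite{Mal91}. Lemma \ref{lem-thimble} is a version with parameters of a computation of D'Agnolo, Hien, Morando and Sabbah \cite{DHMS20}. The functor $\Ex$ is familiar from the theory of exponential motives \cite{FJ}. Brylinski's theorem on Radon transforms \cite{Bry86} takes the place of the analysis at infinity in \cite{Tak22}. To pass to extensions we use a torus which grades the solutions. This idea is modelled on Ramis' exponential torus and on Kr\"amer's work on Gauss maps for abelian varieties \cite{Kra22}. We do not claim Theorem \ref{thm-A} for arbitrary holonomic modules, nor the implication (a)$\Rightarrow$(b) for $N=1$.

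\section{Enhanced Solution Complexes and Growth Norms}\label{sec:2}

By a connection on $S$ we mean an algebraic integrable connection $\SA$ on a non-empty Zariski open subset $S$ of an affine space. Its local system of holomorphic solutions is denoted by $L(\SA)$; this functor is contravariant. For $V\subset S$ we define $\Sol_V(\SA)$ as in Section \ref{sec:1}. We use the following known facts.

\begin{enumerate}
\item[(E1)] The functor $Sol^{\rmE}$ is fully faithful on holonomic modules. It is compatible with tensor products, inverse images, proper direct images and localizations. For $\SK$ regular and $h$ meromorphic, it sends $\SK\otimes\SE^h$ to $\pi^{-1}Sol(\SK)\otimes\EE^{\Re h}$. See \cite[Section 9]{DK16} and \cite[Section 4]{Tak22}.
\item[(E2)] Let $Z$ be a compact manifold and let $F,F'$ be sheaves on $Z\times\RR$ which are invariant under $\CC_{\{t\ge0\}}\Potimes(\cdot)$. Then by \cite[Proposition 4.7.9]{DK16},
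\[
\Hom(\CC^{\rmE}\Potimes F,\CC^{\rmE}\Potimes F'[n])=\varinjlim_{a\to+\infty}\Hom(F,\CC_{\{t\ge a\}}\Potimes F'[n]).
\]
\item[(E3)] A connection $\SA$ has a quasi-normal form along the boundary of a suitable smooth compactification of $S$ (Mochizuki \cite{Moc11}; see also Kedlaya \cite{Ked11}). Hence $S$ has a finite covering by subanalytic open sets $W_\beta$ such that each $\Sol_{W_\beta}(\SA)$ is a direct sum of objects $\EE^\varphi_{W_\beta}$, with $\varphi$ continuous and subanalytic (\cite[Proposition 3.5]{IT20}).
\end{enumerate}

A \emph{norm} on an $r$-dimensional vector space $E$ is a function $\nu:E\to\RR\cup\{-\infty\}$, equal to $-\infty$ exactly at $0$, such that $\nu(cu)=\nu(u)$ for $c\in\CC^*$ and $\nu(u+u')\le\max(\nu(u),\nu(u'))$. This is the same thing as a filtration indexed by $\RR$. So there is a basis $(e_k)$ which splits $\nu$, meaning that
\[
\nu\Bigl(\sum_kc_ke_k\Bigr)=\max\{\nu(e_k)\mid c_k\ne0\},
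\]
and we put $\det\nu:=\sum_k\nu(e_k)$. Norms induce norms on duals and tensor products. Any two norms are split by a common basis, which gives the implication
\begin{equation}\label{eq-had}
\nu\le\nu'+a,\quad\det\nu'\le\det\nu+b\quad\Longrightarrow\quad\nu'\le\nu+b+(r-1)a .
\end{equation}

For two families of norms on the stalks of a local system over $V$, we write $\nu\approx\nu'$ if $|\nu_w(u)-\nu'_w(u)|$ is bounded independently of $w\in V$ and $u\ne0$. A morphism of local systems with norms is \emph{bounded} if it increases the norms by at most a constant.

A \emph{splitting} $\sigma$ of a local system $L$ on an open set $V$ consists of a decomposition $L|_V=\bigoplus_kL_k$ into local systems and of continuous functions $\varphi_k:V\to\RR$. It defines
\[
\nu^\sigma_w\Bigl(\sum_ku_k\Bigr):=\max\{\varphi_k(w)\mid u_k\ne0\},\qquad
\EE(\sigma):=\bigoplus_k\pi^{-1}L_k\otimes\EE^{\varphi_k}_V .
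\]

\begin{lemma}\label{lem-hom}
Let $\sigma,\sigma'$ be splittings of $L,L'$ on $V$. Then $\Hom(\EE(\sigma),\EE(\sigma')[n])$ vanishes for $n<0$. For $n=0$ it is the space of bounded morphisms $L|_V\to L'|_V$.
\end{lemma}

\begin{proof}
A morphism of sheaves $\pi^{-1}L_k\otimes\CC_{\{t+\varphi_k\ge0\}}\to\pi^{-1}L'_l\otimes\CC_{\{t+\varphi'_l\ge a\}}$ is a morphism $L_k\to L'_l$ which vanishes wherever $\varphi'_l>\varphi_k+a$. Now apply (E2).
\end{proof}

We call a splitting $\sigma$ of $L(\SA)$ on $V$ \emph{valid} if the identity of $L(\SA)|_V$ comes from an isomorphism $\Sol_V(\SA)\simeq\EE(\sigma)$. An isomorphism of enhanced ind-sheaves identifies the underlying local systems. So every decomposition of $\Sol_V(\SA)$ into exponentials arises from a valid splitting.

\begin{proposition}\label{prop-norm}
For every connection $\SA$ there is a family of norms $\nu$ on $L(\SA)$, unique up to $\approx$, such that a splitting $\sigma$ on an arbitrary open set $V\subset S$ is valid if and only if $\nu^\sigma\approx\nu$ on $V$. We call it a growth norm of $\SA$. It has the following properties.
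\begin{enumerate}
\item[\rm(i)] One can choose $\nu$ so that $\det\nu$, and $\nu(u)$ for every non-zero section $u$ over a subanalytic domain, are continuous subanalytic functions.
\item[\rm(ii)] A morphism $L(\SA)\to L(\SA')$ comes from a morphism $\SA'\to\SA$ if and only if it is bounded.
\item[\rm(iii)] Growth norms are compatible with direct sums, tensor products, duals and exterior powers. If $\SK$ is regular, the norm equal to $\Re h$ on all non-zero vectors is a growth norm of $\SK\otimes\SE^h$.
\end{enumerate}
\end{proposition}

\begin{proof}
The valid splittings in (E3) give norms $\nu_\beta$ on $W_\beta$. By Lemma \ref{lem-hom} we have $\nu_\beta\approx\nu_{\beta'}$ on the overlaps. Let $\delta_\beta$ be a subanalytic distance to the complement of $W_\beta$ in the projective space. Put $\psi_\beta=\delta_\beta/\sum_{\beta'}\delta_{\beta'}$ and
\[
\nu_w:=\max_{\beta:\,w\in W_\beta}\bigl(\nu_{\beta,w}-\psi_\beta(w)^{-1}\bigr).
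\]
This is a family of norms which satisfies (i). Since $\max_\beta\psi_\beta$ is bounded away from $0$, we have $\nu\approx\nu_\beta$ on $W_\beta$. This last property also gives the uniqueness.

If $\sigma$ is valid on $V$, then Lemma \ref{lem-hom} gives $\nu^\sigma\approx\nu_\beta$ on each $V\cap W_\beta$, so $\nu^\sigma\approx\nu$. Conversely, if $\nu^\sigma\approx\nu$, the same lemma gives isomorphisms over the sets $V\cap W_\beta$, which agree on the overlaps. As the covering is finite, they glue by Mayer-Vietoris triangles. The glued isomorphism is unique because the negative extension groups vanish.

The same gluing identifies the bounded morphisms with the morphisms $\Sol_S(\SA)\to\Sol_S(\SA')$. So (ii) follows from (E1) and GAGA. In (iii), the assertions on sums, tensor products and $\SK\otimes\SE^h$ follow from (E1). For duals and exterior powers, apply (ii) to evaluation, coevaluation and antisymmetrization.
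\end{proof}

The restriction of a growth norm to a smaller Zariski open set is again a growth norm.

An \emph{arc} in $V$ is a real analytic map $\gamma$ from $[0,\varepsilon)$ to the projective space with $\gamma((0,\varepsilon))\subset V$. For non-zero solutions $u,u'$ along $\gamma$, the subanalytic function $\nu(u')-\nu(u)$ has a limit in $[-\infty,+\infty]$. Hence the subspaces
\begin{equation}\label{eq-flag}
\{u'\mid\nu(u')\le\nu(u)+O(1)\text{ along }\gamma\}\qquad(u\ne0)
\end{equation}
form a flag. This is the Stokes filtration of $\gamma$. If a basis $(e_k)$ defines a valid splitting on an open set containing the arc, then each subspace \eqref{eq-flag} is spanned by some of the $e_k$.

\section{Thimble Decompositions of Exponential Direct Images}\label{sec:3}

Let $S$ be as above and let $\SR$ be a regular holonomic module on $S\times\CC_\tau$. The operator $\partial_\tau-1$ is injective on $\SR$, because its kernel $\SK$ generates a submodule $\SK\boxtimes\SE^\tau$, which is irregular unless it is zero. Thus $\Ex(\SR)=\SR/(\partial_\tau-1)\SR$, and the functor $\Ex$ is exact.

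Put $P=Sol(\SR)[1]$ and $P_w=P|_{\{w\}\times\CC}$. By (E1) we have
\begin{equation}\label{eq-F}
\Sol_S(\Ex(\SR))\simeq\CC^{\rmE}\Potimes F,\qquad F_{(w,t)}=\rmR\Gamma_c(\{\Re\tau\le t\};P_w),
\end{equation}
where $F$ is the direct image with proper supports of $P\otimes\CC_{\{t\ge\Re\tau\}}$ on $S\times\RR$. Let $\widetilde\Lambda(\SR)\subset T^*S\times\CC$ be the section of the characteristic variety of $\SR$ by $\{\tau^*=1\}$.

\begin{lemma}\label{lem-smooth}
The projection $\widetilde\Lambda(\SR)\to T^*S$ is finite. If $\widetilde\Lambda(\SR)$ is finite over $S$, then $\Ex(\SR)$ is a connection on $S$.
\end{lemma}

\begin{proof}
Let $(w,\xi)$ be the coordinates of $T^*S$. The form $d\tau+\langle\xi,dw\rangle$ vanishes on every curve in $\widetilde\Lambda(\SR)$. So $\tau$ has no pole at a puncture of such a curve unless $w$ or $\xi$ has one. The projection is therefore proper. It is also affine, hence finite.

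Now assume that $\widetilde\Lambda(\SR)$ is finite over $S$, and work over a small ball in $S$. For some $C>0$, each component of the characteristic variety either is the conormal variety of a product $Z\times\CC$, or lies in
\[
\Gamma:=\{|\tau|\le C,\ |\xi|\le C|\tau^*|\}.
\]
So $P$ is locally constant in $\tau$ for $|\tau|>C$. Hence $F$ vanishes for $t<-C$, and for $t>C$ it is the pull-back of a complex $G$ on the ball. The object $F_{\{t<C+1\}}$ is killed by $\CC^{\rmE}\Potimes(\cdot)$, since its support is disjoint from its large translates. It follows that $Sol(\Ex(\SR))\simeq G$.

Let $\psi(w,\tau)$ be the local Euler characteristic of $P$ at $(w,\tau)$ minus its value for large $|\tau|$. This constructible function vanishes for $|\tau|>C$. So its characteristic cycle has no component of the first kind, and lies in $\Gamma$. By \cite[Proposition 9.4.2]{KS90}, the Euler integral of $\psi$ over $\tau$ is then constant in $w$. This integral is the local Euler characteristic of $G$, because a closed half-plane has no cohomology with compact supports. By Kashiwara's index theorem, the characteristic cycle of $\Ex(\SR)$ is a multiple of the zero section.
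\end{proof}

We say that $\SR$ is \emph{lisse} over $S$ if its characteristic variety, outside the zero section, is the conormal bundle of a hypersurface which is finite and \'etale over $S$. This always holds after shrinking $S$, and we assume it for the rest of the section. Locally the hypersurface is the disjoint union of graphs $\tau=-g_\alpha(w)$. We call the $g_\alpha$ the \emph{phases} of $\SR$, and denote by $m_\alpha$ the corresponding multiplicities in the characteristic cycle. The $P_w$ form a locally trivial family of perverse sheaves on $\CC$.

Put $L=L(\Ex(\SR))$ and
\[
y_\alpha(w,\theta):=\Im\bigl(e^{-\ii\theta}g_\alpha(w)\bigr).
\]
A point $(w,\theta)\in S\times\RR$ is \emph{non-singular} if the numbers $y_\alpha(w,\theta)$ are distinct. In that case the rays $\ell_\alpha=-g_\alpha(w)+e^{\ii\theta}\RR_{\ge0}$ are disjoint.

\begin{lemma}\label{lem-thimble}
Let $(w,\theta)$ be non-singular, with $|\theta|<\pi/2$. Then $\Phi_\alpha^{w,\theta}:=\rmR\Gamma_{\ell_\alpha}(\CC;P_w)$ is a vector space of dimension $m_\alpha$ placed in degree $0$. For every $t\in\RR$ the natural map
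\[
\bigoplus_{\alpha:\ t+\Re g_\alpha(w)\ge0}\Phi^{w,\theta}_\alpha\longrightarrow F_{(w,t)}
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The complex $\rmR\Gamma_{\ell_\alpha}P_w$ is constant on the open ray. Its stalk at the end point is the space of vanishing cycles of $P_w$, which lies in degree $0$ and has dimension $m_\alpha$. So its cohomology on $\ell_\alpha$, and on any compact initial segment of $\ell_\alpha$, is that stalk. The set $\ell_\alpha\cap\{\Re\tau\le t\}$ is such a segment if $t+\Re g_\alpha(w)\ge0$, and is empty otherwise.

The cone of $\bigoplus_\alpha\rmR\Gamma_{\ell_\alpha}P_w\to P_w$ is $\rmR j_*j^{-1}P_w$, where $j$ is the inclusion of the complement of the rays. This complement is simply connected, so $j^{-1}P_w$ is constant. Therefore the cone is the direct image of a constant complex by the proper map from the plane cut open along the rays. The preimage of $\{\Re\tau\le t\}$ under this map is homeomorphic to a closed half-plane, so its cohomology with compact supports vanishes.
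\end{proof}

For $t\gg0$ the lemma gives $L_w=\bigoplus_\alpha\Phi_\alpha^{w,\theta}$. This decomposition is locally constant in $(w,\theta)$, because the sheaves $P_w$ together with the rays form a locally trivial family. It defines the norm
\[
\nu^0_w\Bigl(\sum_\alpha u_\alpha\Bigr)=\max\{\Re g_\alpha(w)\mid u_\alpha\ne0\}.
\]
This norm does not depend on $\theta$, since $\{\nu_w^0<-t\}$ is the kernel of $L_w\to F_{(w,t)}$.

For fixed $\theta$, over the set of $w$ with $(w,\theta)$ non-singular, the lemma identifies $F$ with $\bigoplus_\alpha\pi^{-1}\Phi_\alpha\otimes\CC_{\{t+\Re g_\alpha\ge0\}}$. So we have a valid splitting there. Finitely many such sets cover $S$, and hence $\nu^0$ is a growth norm.

\begin{proposition}\label{prop-rotate}
There are norms $\nu^\eta_w$ on $L_w$ for all $\eta\in\RR$, and locally constant decompositions $L_w=\bigoplus_\alpha\Phi_\alpha^{w,\theta}$ for all non-singular $(w,\theta)\in S\times\RR$, which extend the above ones and satisfy
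\begin{equation}\label{eq-star}
\nu^\eta_w\Bigl(\sum_\alpha u_\alpha\Bigr)=\max\bigl\{\Re(e^{-\ii\eta}g_\alpha(w))\mid u_\alpha\ne0\bigr\}\qquad(|\eta-\theta|\le\pi/2).
\end{equation}
The number $\nu_w^\eta(u)$ is continuous in $(w,\eta)$, uniformly in $u\neq0$. Moreover:
\begin{enumerate}
\item[\rm(i)] A morphism $\SR'\to\SR$ of lisse modules sends each summand of $L$ into the summand of $L(\Ex(\SR'))$ with the same phase, or to zero if there is none.
\item[\rm(ii)] After shrinking $S$, there is an isomorphism $\Ex(\SR)\otimes\Ex(\SR')\simeq\Ex(\SR'')$ with $\SR''$ lisse, under which $\Phi_\alpha\otimes\Phi'_\beta$ lies in the summand with phase $g_\alpha+g'_\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pull $\SR$ back to $S\times\CC^*_\lambda\times\CC$ by $(w,\lambda,\tau)\mapsto(w,\tau/\lambda)$. The result is lisse over $S\times\CC^*$, with phases $\lambda g_\alpha$. Applying $\Ex$ gives a connection $\widetilde\SA$ whose restriction to $\lambda=1$ is $\Ex(\SR)$.

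Write $\lambda=se^{-\ii\eta}$, and identify the solution spaces of $\widetilde\SA$ with $L_w$ by continuation in $(s,\eta)\in\RR_{>0}\times\RR$. For $|\eta-\theta|<\pi/2$, apply Lemma \ref{lem-thimble} at $(w,\lambda)$ with the angle $\theta-\eta$. By local constancy, the resulting decomposition of $L_w$ does not depend on $(s,\eta)$. The growth norm of $\widetilde\SA$ constructed above therefore has the form $s\nu^\eta_w$, and \eqref{eq-star} holds for $|\eta-\theta|<\pi/2$. This implies the continuity, and then \eqref{eq-star} at the end points.

From \eqref{eq-star} we obtain, for $y\in\RR$,
\begin{equation}\label{eq-char}
\{u\mid\nu_w^{\theta+\pi/2}(u)\le y,\ \nu_w^{\theta-\pi/2}(u)\le-y\}=
\begin{cases}\Phi_\alpha^{w,\theta}&\text{if }y=y_\alpha(w,\theta),\\0&\text{if there is no such }\alpha.\end{cases}
\end{equation}

In (i), the morphism induces a morphism $\widetilde\SA'\to\widetilde\SA$. So it is bounded for the norms $s\nu^\eta_w$. Letting $s\to\infty$, we see that it does not increase $\nu^\eta_w$.

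In (ii), let $\SR''$ be the cohomology in degree $0$ of the additive convolution of $\SR$ and $\SR'$ in the variable $\tau$. The projection formula and the exactness of $\Ex$ give $\widetilde\SA''\simeq\widetilde\SA\otimes\widetilde\SA'$. Letting $s\to\infty$ again, we get $\nu''^\eta=\nu^\eta\otimes\nu'^\eta$.

By \eqref{eq-char}, the numbers $y$ are preserved in case (i) and are added in case (ii). This holds on an open set of points $(w,\theta)$, so the same is true of the phases.
\end{proof}

\section{Subquotients and Extensions}\label{sec:4}

In this section $S$ is affine, and we shrink it whenever necessary. A \emph{weight} is a germ of holomorphic function modulo constants. If we collect the summands $\Phi_\alpha^{w,\theta}$ whose phases differ by constants, we obtain a grading of $L_w$ by weights. The weights which occur generate a free abelian group of finite rank, so the grading comes from an action of a torus on $L_w$.

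Line bundles on $S$ are trivial, and $H^1_{\mathrm{dR}}(S)$ is spanned by logarithmic differentials of units. So every connection of rank one on $S$ has the form $\SE^h\otimes\SK$, with $h\in\SO(S)$ and $\SK$ regular. In particular it is of the form $\Ex(\SR)$, with the single phase $h$. We call the class of $h$ its weight.

Let $Q^j$ be the $j$-th cohomology of the de Rham complex of $\Gamma(S\times\CC;\SR)$ in the variables of $S$. It is a regular holonomic module over $\CC[\tau]\langle\partial_\tau\rangle$, because direct images preserve regularity. So $\partial_\tau-1$ is injective on it. The long exact sequence attached to $\partial_\tau-1$ then gives natural isomorphisms
\begin{equation}\label{eq-dR}
H^j_{\mathrm{dR}}(S;\Ex(\SR))\simeq Q^j/(\partial_\tau-1)Q^j .
\end{equation}

\begin{lemma}\label{lem-line}
Let $\SR$ be lisse and let $\SA'\subset\Ex(\SR)$ be a subconnection of rank one. Then $L_w\to L(\SA')_w$ kills the graded pieces of all weights other than that of $\SA'$.
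\end{lemma}

\begin{proof}
By local constancy it suffices to treat a dense set of points $(w,\theta)$, so we may shrink $S$. Tensoring with the dual of $\SA'$ and using Proposition \ref{prop-rotate} (ii), we may assume that $\SA'=\SO_S$. Put $\SR_0=\SO_S\boxtimes Q^0$. By \eqref{eq-dR} for $j=0$, the image of $\Ex(\SR_0)\to\Ex(\SR)$ contains $\SA'$. All phases of $\SR_0$ are constant. So by Proposition \ref{prop-rotate} (i), a solution of non-zero weight vanishes on this image.
\end{proof}

\begin{proposition}\label{prop-quot}
Let $\SR$ be lisse and let $\SA$ be a quotient connection of $\Ex(\SR)$. Then $L(\SA)_w$ is a graded subspace of $L_w$ at every non-singular point $(w,\theta)$. The restriction of $\nu^0$ to $L(\SA)$ is a growth norm of $\SA$.
\end{proposition}

\begin{proof}
Let $\SA'$ be the kernel, and let $k$ be its rank. We may assume $k\ge1$. Apply Lemma \ref{lem-line} to $\det\SA'\subset\Ex(\SR)^{\otimes k}$, using Proposition \ref{prop-rotate} (ii). It shows that the alternating form $L_w^{\otimes k}\to L(\det\SA')_w$ is an eigenvector of the torus. Its kernel $L(\SA)_w$ is therefore graded, and the weights of $L_w/L(\SA)_w$ add up to the weight of $\det\SA'$.

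The same argument applies to $\det\Ex(\SR)$. Subtracting, we find that the weights of $L(\SA)_w$ add up to the weight $h$ of $\det\SA$. The phases have finitely many branches, so $\det(\nu^0|_{L(\SA)})-\Re h$ is bounded.

Now let $\nu$ be a growth norm of $\SA$. By Proposition \ref{prop-norm}, $\det\nu-\Re h$ is bounded, and $\nu^0|_{L(\SA)}\le\nu+a$ for some constant $a$. Then \eqref{eq-had} gives $\nu^0|_{L(\SA)}\approx\nu$.
\end{proof}

Let $\SC$ be the class of connections which, after shrinking $S$, are subquotients of some $\Ex(\SR)$.

\begin{proposition}\label{prop-ext}
The class $\SC$ is stable under tensor products, duals and extensions. After shrinking $S$, each of its members is a quotient of some $\Ex(\SR)$ with $\SR$ lisse.
\end{proposition}

\begin{proof}
For tensor products use Proposition \ref{prop-rotate} (ii). Let $\SW=\Ex(\SR)$ have rank $n$, and let $\SA'\subset\SW$ have rank $k$. Then
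\[
\SW/\SA'\hookrightarrow{\textstyle\bigwedge^{k+1}}\SW\otimes(\det\SA')^\vee,\qquad
\SW^\vee\simeq{\textstyle\bigwedge^{n-1}}\SW\otimes(\det\SW)^\vee .
\]
Both right-hand sides are direct summands of connections of the form $\Ex(\cdot)$. So $\SC$ is stable under duals, and each of its members embeds in some $\Ex(\cdot)$. Dualizing, we see that each member is also a quotient of one.

Let $0\to\SA'\to\SA\to\SA''\to0$ be exact, with $\SA',\SA''\in\SC$ and $\SA''\ne0$. Let $\SB\subset\SA''^\vee\otimes\SA$ be the preimage of $\SO_S\cdot\mathrm{id}_{\SA''}$. It is an extension of $\SO_S$ by $\SA''^\vee\otimes\SA'$, and $\SA$ is a quotient of $\SB\otimes\SA''$. Embed $\SA''^\vee\otimes\SA'$ in some $\Ex(\SR)$ and form the push-out. We are reduced to showing that an extension of $\SO_S$ by $\Ex(\SR)$ belongs to $\SC$.

The first Weyl algebra has global dimension one. So the de Rham complex $C^\bullet$ of $\SR$ along $S$ is quasi-isomorphic to $\bigoplus_jQ^j[-j]$. By adjunction, the inclusion $Q^1\to C^\bullet[1]$ defines an extension of regular holonomic modules
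\[
0\longrightarrow\SR\longrightarrow\SR'\longrightarrow\SO_S\boxtimes Q^1\longrightarrow0
\]
whose connecting map $Q^1\to Q^1$ is bijective. Apply $\Ex$. By \eqref{eq-dR}, $\Ex(\SR')$ is the universal extension of $\SO_S\otimes H^1_{\mathrm{dR}}(S;\Ex(\SR))$ by $\Ex(\SR)$. Hence it contains every non-split extension of $\SO_S$ by $\Ex(\SR)$. The split extension clearly belongs to $\SC$.
\end{proof}

Let $\SA\in\SC$, and present it as a quotient of $\Ex(\SR)$ with $\SR$ lisse. By Proposition \ref{prop-quot}, each non-singular point $(w,\theta)$ defines a grading of $L(\SA)_w$. We call a phase of $\SR$ \emph{active} if its weight occurs in this grading.

\begin{proposition}\label{prop-grading}
\begin{enumerate}
\item[\rm(i)] The gradings do not depend on the presentation. They are compatible with morphisms, tensor products and duals.
\item[\rm(ii)] The weights and their multiplicities do not depend on $\theta$, and they vary with $w$ by analytic continuation.
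\item[\rm(iii)] The grading extends, in a locally constant way, to all points $(w,\theta)\in S\times\RR$ at which any two active phases of different weights have different values $y_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Given $\SA_1\to\SA_2$, the graph of $L(\SA_2)\to L(\SA_1)$ is the solution space of a quotient of $\SA_1\oplus\SA_2$. It is graded by Proposition \ref{prop-quot}, so the morphism preserves the gradings. Applied to the identity, this gives independence of the presentation. Tensor products are covered by Proposition \ref{prop-rotate} (ii), and duals by the evaluation morphism.

(ii) Let $(w,\theta)$ and $(w,\theta')$ be non-singular with $|\theta-\theta'|<\pi$. Choose $\eta$ within $\pi/2$ of both angles so that the numbers $\Re(e^{-\ii\eta}g_\alpha(w))$ are distinct. Each jump of the filtration $\nu^\eta_w$ on $L(\SA)_w$ is then labelled by one phase. By \eqref{eq-star}, for either angle the multiplicity of a weight is the total dimension of the jumps labelled by phases of that weight. This proves independence of $\theta$, and the rest follows from local constancy.

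(iii) Let $p=(w,\theta)$ be such a point, and let $p_1,p_2$ be non-singular points close to it. Let $u\in L(\SA)$ be homogeneous at $p_1$, and let $u_\alpha\in\Phi^{p_1}_\alpha$ be one of its non-zero components. The two norms in \eqref{eq-char}, taken at $p_1$, have the values $\pm y_\alpha(p_1)$ on $u_\alpha$. By continuity, the corresponding norms at $p_2$ have values close to $\pm y_\alpha(p)$. So by \eqref{eq-star}, $u_\alpha$ lies in the sum of those $\Phi^{p_2}_\beta$ for which $y_\beta(p)=y_\alpha(p)$.

On the other hand, all non-zero components of $u$ at $p_2$ have active phases. By the hypothesis on $p$, these phases have the weight which $u$ has at $p_1$. So the gradings at $p_1$ and $p_2$ coincide.
\end{proof}

\section{Fourier Transforms of Holonomic D-modules of Exponential Origin}\label{sec:5}

We use the following theorem of Brylinski \cite{Bry86}; see also \cite[Chapter VII]{KS90}. The Radon transform of a regular holonomic module on $\PP^n$ has regular holonomic cohomology on the dual space $\check\PP^n$. Outside the zero sections, the characteristic cycle of its cohomology in degree $0$ corresponds to that of the given module under $\PP(T^*\PP^n)\simeq\PP(T^*\check\PP^n)$.

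\begin{lemma}\label{lem-radon}
For a regular holonomic module $\SR$ on $X\times\CC$ there is a regular holonomic module $\check\SR$ on $Y\times\CC$ such that $\Ex(\SR)^\wedge\simeq\Ex(\check\SR)$. The map
\[
(z,w,\tau)\longmapsto(w,-z,\tau+\langle z,w\rangle)
\]
sends $\widetilde\Lambda(\SR)$ onto $\widetilde\Lambda(\check\SR)$ and preserves multiplicities.
\end{lemma}

\begin{proof}
Let $\rho(z,\tau,w)=(w,\tau+\langle z,w\rangle)$ and $\check\SR=H^0\mathbf{D}\rho_*(\SR\boxtimes\SO_Y)$. The Fourier transform is the integral transform with kernel $\SE^{-\langle z,w\rangle}$. So the projection formula and the exactness of $\Ex$ give the isomorphism.

Regard $X\times\CC$ as an affine chart of $\PP^{N+1}$. Regard $(w,\check\tau)\in Y\times\CC$ as the hyperplane $\tau+\langle z,w\rangle=\check\tau$. Then $\mathbf{D}\rho_*(\SR\boxtimes\SO_Y)$ is the restriction to $Y\times\CC$ of the Radon transform of the direct image of $\SR$ on $\PP^{N+1}$. The identification of the projectivized cotangent bundles sends $(z,\tau;w,1)$ to $(w,\tau+\langle z,w\rangle;-z,1)$. So Brylinski's theorem gives the second assertion.
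\end{proof}

In particular, the class of modules of exponential origin is stable under Fourier transform.

\begin{proof}[Proof of Theorem \ref{thm-A}]
The Fourier transform is exact, so $\SM^\wedge$ has a filtration with quotients $\Ex(\check\SR_j)$. By Lemmas \ref{lem-smooth} and \ref{lem-radon}, it is a connection on every Zariski open set over which $q$ is finite, in particular on $\Omega$. By Proposition \ref{prop-ext} it belongs to $\SC$. Choose a presentation of it over an affine open set $S\subset\Omega$. When $\SM=\Ex(\SR)$, choose $\Ex(\check\SR)$ itself.

By Lemma \ref{lem-radon}, the phases of $\check\SR_j$ are the branches of $-\tau-\langle z,w\rangle$ on $\widetilde\Lambda(\SR_j)$, and their differentials are $-\langle z,dw\rangle$. By Proposition \ref{prop-grading} (i), the weights of $\SM^\wedge$ are therefore the classes of the $g_i$, with multiplicities $m(i)$.

Let $g_{ik}$ be the active phases of the presentation. They are the branches of an algebraic function, by Proposition \ref{prop-grading} (ii). They continue holomorphically across $\Omega\setminus S$, because they differ from the $g_i$ by constants. Adding a constant to $g_i$ does not change $\EE_V^{\Re g_i}$, so we may take for $g_i$ the mean of the $g_{ik}$ over $k$.

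Let $V$ and $\theta$ satisfy \eqref{eq-wall}. The continuous functions $\max_k\Im(e^{-\ii\theta(w)}g_{ik}(w))$ have distinct values at each point, so they order the sheets over $V$. Hence the $g_i$ are single-valued on $V$. By Proposition \ref{prop-grading} (iii), the gradings at the points $(w,\theta(w))$ decompose $L|_{V\cap S}$ into local systems $L_i$ of ranks $m(i)$. The decomposition extends to $V$, because $L$ is a local system on $V$ and the complement of a hypersurface in a ball is connected.

Let $\sigma$ be the splitting given by the $L_i$ and the functions $\Re g_i$. For $w\in V\cap S$, the grading at $(w,\theta(w))$ is also the grading at a nearby non-singular point $(w,\theta')$ with $|\theta'|<\pi/2$. So \eqref{eq-star} gives
\[
|\nu^0_w(u)-\nu^\sigma_w(u)|\le\max_{i,k}|a_{ik}|\qquad(w\in V\cap S,\ u\ne0).
\]
Let $\nu$ be a continuous growth norm of $\SM^\wedge|_\Omega$. By Proposition \ref{prop-quot} we get $\nu^\sigma\approx\nu$ on $V\cap S$, and then on $V$ by continuity. So $\sigma$ is valid by Proposition \ref{prop-norm}. It is canonical and functorial by Proposition \ref{prop-grading} (i).
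\end{proof}

\begin{example}\label{ex-sharp}
In Example \ref{ex-airy}, the function $\theta(w)=\frac34\arg w-\frac\pi4$ satisfies the hypotheses of Theorem \ref{thm-A} on the sector $-\pi/3<\arg w<\pi$. Every larger open sector meets all three sectors of decay, so \eqref{eq-main} fails on it. Thus the theorem yields a maximal sector. A slightly larger sector still satisfies \eqref{eq-wall} if $\theta$ may pass slightly beyond the corresponding end of $[-\pi/2,\pi/2]$. So this interval is optimal.
\end{example}

\section{Fourier Transforms of General Holonomic D-modules}\label{sec:6}

Let $\SM$ now be any holonomic $\SD_X$-module. Put $\SA=\SM^\wedge|_\Omega$ and $L=L(\SA)$, and let $\nu$ be a growth norm as in Proposition \ref{prop-norm} (i).

\subsection{Decompositions over a Given Domain}

\begin{proof}[Proof of Theorem \ref{thm-B}]
(i) By Proposition \ref{prop-norm}, the isomorphism exists if and only if some basis $(e_k)$ of $E$, together with the $\varphi_k$, defines a splitting $\sigma$ with $\nu^\sigma\approx\nu$. In that case $e_k\in E_k$ and $\sum_k\varphi_k-\det\nu$ is bounded. So the conditions are necessary.

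Conversely, Rado's theorem \cite{Rad42} says that subspaces $E_1,\dots,E_r$ have linearly independent representatives $e_k\in E_k$ exactly when the stated inequalities hold. For such a basis we have $\nu\le\nu^\sigma+a$ for some constant $a$, and $\det\nu^\sigma=\sum_k\varphi_k$. So \eqref{eq-had} gives $\nu^\sigma\approx\nu$.

(ii) Necessity was observed after \eqref{eq-flag}. Suppose that $(e_k)$ splits all the Stokes filtrations, and put $\varphi_k=\nu(e_k)$. By (i) it suffices to bound the subanalytic function $\delta=\sum_k\varphi_k-\det\nu$.

If $\delta$ were unbounded, the curve selection lemma would give an arc in $V$ along which $|\delta|\to\infty$. After shortening, the arc lies in one of the sets $W_\beta$ of (E3). So along it there is a basis $(e'_k)$ belonging to a valid splitting. Both bases split the Stokes filtration of the arc. After reordering, $\nu(e_k)-\nu(e'_k)$ is therefore bounded along the arc for every $k$. Since $\sum_k\nu(e'_k)-\det\nu$ is bounded there too, we get a contradiction.
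\end{proof}

For modules of exponential origin, the domains of validity also have a Hartogs property.

\begin{corollary}
Let $\SM$ and $\Omega$ be as in Theorem \ref{thm-A}, and let $V\subset V'\subset\Omega$ be simply connected domains. Suppose that every point of $V'$ lies on a closed analytic disc in $V'$ with boundary in $V$. If \eqref{eq-main} holds on $V$, then it holds on $V'$.
\end{corollary}

\begin{proof}
We use the notation of the proof of Theorem \ref{thm-A}. The function $\sum_im(i)\Re g_i-\det\nu$ is bounded on all of $\Omega$. For a non-zero solution $u$, the function $\nu^0(u)$ is plurisubharmonic on $V'\cap S$ by \eqref{eq-star}, and it differs from $\nu(u)$ by a bounded function. So it extends to a plurisubharmonic function on $V'$ with the same property. By the maximum principle, the spaces $E_k$ of Theorem \ref{thm-B} are the same for $V$ and for $V'$.
\end{proof}

\subsection{Decompositions over All Contractible Domains}

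\begin{proof}[Proof of Theorem \ref{thm-C}]
\emph{(a)$\Rightarrow$(b).} Fix $w_0\in\Omega$ and put $E=L_{w_0}$. By a \emph{branch} we mean an injective holomorphic parametrization $\gamma:\Delta\to\overline Y$ of a local branch of an algebraic curve, with $\gamma^{-1}(\Omega)=\Delta\setminus\{0\}$, together with a path in $\Omega$ from $w_0$ to its image. The path identifies $E$ with the space of solutions of $\gamma^*\SA$ on the universal covering of $\Delta\setminus\{0\}$. We parametrize directions on this covering by $\vartheta\in\RR$.

Let $a$ run over the exponential factors of $\gamma^*\SA$. By the Hukuhara-Turrittin theorem, on a small sector around any direction there is a basis of $E$, labelled by the $a$ with their multiplicities, which defines a valid splitting with the functions $\Re a$. By (E1) and Lemma \ref{lem-hom}, its norm differs from $\gamma^*\nu$ by a bounded amount. Outside a discrete set of Stokes directions, the growth of $\Re a$ defines a total order $\le_\vartheta$ on the factors. The Stokes filtration of the radial arc is then a flag $(E_{\le_\vartheta a})_a$, locally constant in $\vartheta$.

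\smallskip
\emph{Step 1: one basis splits all these flags, for all branches.} Take finitely many of the flags. We use a single parametrization for each germ of curve. After moving the directions slightly and shortening the arcs, we may then assume that the arcs are disjoint. Since $\dim_\RR\Omega\ge4$, general position allows us to make the connecting paths embedded, and disjoint from each other and from the arcs except at their end points, without changing their homotopy classes. We obtain a small ball around $w_0$ with finitely many disjoint, properly embedded rays attached to it. The union of the ball and thin tubes around the rays is a contractible open set. By (a) and the remark after \eqref{eq-flag}, one basis of $E$ splits the chosen flags.

Thus any finite set of subspaces taken from our flags has at most $2^r$ elements. So only finitely many subspaces occur altogether, and one basis $(e_k)$ splits all the flags.

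\smallskip
\emph{Step 2: each branch defines a canonical decomposition of $E$.} Fix a branch. For a non-Stokes direction $\vartheta$, let $a_k(\vartheta)$ be the least $a$ with $e_k\in E_{\le_\vartheta a}$. Since the basis splits the flag, each factor occurs among the $a_k(\vartheta)$ exactly with its multiplicity.

Let $\vartheta^-$ and $\vartheta^+$ be close to a Stokes direction, one on each side. Expand $e_k$ in a Hukuhara-Turrittin basis for a sector containing both. It has a non-zero component labelled $a_k(\vartheta^-)$, and hence
\[
a_k(\vartheta^-)\le_{\vartheta^+}a_k(\vartheta^+)\qquad(1\le k\le r).
\]
The two lists have the same entries with the same multiplicities, so all these inequalities are equalities. Thus $a_k$ does not depend on $\vartheta$.

Let $E_a$ be the span of the $e_k$ with $a_k=a$. Every factor $b\ne a$ dominates $a$ in some direction, so $E_a=\bigcap_\vartheta E_{\le_\vartheta a}$. Therefore the decomposition $E=\bigoplus_aE_a$ depends only on the branch.

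\smallskip
\emph{Step 3: algebraicity.} All these decompositions consist of coordinate subspaces for $(e_k)$. So they have a coarsest common refinement $E=\bigoplus_\chi E_\chi$. The monodromy permutes the branches, and hence the $E_\chi$. On a finite \'etale covering $\rho:\Omega'\to\Omega$, the projectors onto the $E_\chi$ therefore define horizontal holomorphic endomorphisms of $\rho^*\SA$.

On every algebraic curve in $\Omega'$ these endomorphisms preserve the Stokes filtrations at the punctures. So they are algebraic on the curve, by the Riemann-Hilbert correspondence in dimension one \cite[Chapter IV]{Mal91}. Their matrix entries in an algebraic frame of $\rho_*\rho^*\SA$ are thus holomorphic functions which are rational on each line. Such functions are rational, by the theorem of Hurwitz and Weierstrass \cite[Chapter IX]{BM48}. We obtain $\rho^*\SA=\bigoplus_\chi\SA_\chi$.

At each puncture of each curve, $\SA_\chi$ has only one exponential factor. So $\End(\SA_\chi)$ is regular by the curve criterion \cite[Chapter 5]{HTT08}.

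\medskip
\emph{(b)$\Rightarrow$(a).} Let $\rho$ be the covering. The connection $\SB=\rho_*\bigoplus_\chi\End(\SA_\chi)$ is regular, and there is a natural morphism $\End(\SA)\to\SB$. Over a contractible $V$, a choice of a sheet of $\rho$ gives a decomposition $L|_V=\bigoplus_\chi L_\chi$. The image of $L(\SB)\to\End(L)$ contains $\bigoplus_\chi\End(L_\chi)$.

By Proposition \ref{prop-norm} (ii) and (iii), there is a constant $c$ such that no element of $\bigoplus_\chi\End(L_\chi)$ increases $\nu$ by more than $c$. This applies to the projectors, and to endomorphisms carrying one non-zero vector of $L_\chi$ to another. Choose non-zero sections $u_\chi$ of $L_\chi$. The splitting $\sigma$ given by the $L_\chi$ and the functions $\nu(u_\chi)$ then satisfies $\nu^\sigma\approx\nu$, so it is valid.

\medskip
Now let $\SM$ be of exponential origin, and keep the notation of Section \ref{sec:5}. The implication (d)$\Rightarrow$(c) follows from (E1), and (c)$\Rightarrow$(a) is trivial. We prove (b)$\Rightarrow$(d) through the following condition:
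\begin{equation}\label{eq-const}
\text{for every }w\in S,\text{ the grading of }L_w\text{ does not depend on }\theta\in\RR .
\end{equation}

Assume (b). The regular connection $\SB$ has only the weight $0$. By Proposition \ref{prop-grading} (i), the elements of $\bigoplus_\chi\End(L_\chi)$ therefore preserve the gradings. So each $L_\chi$ is homogeneous at every non-singular point. Its weight does not depend on $\theta$, since it can be read off from $\nu^\eta_w$ for general $\eta$, as in the proof of Proposition \ref{prop-grading} (ii). This proves \eqref{eq-const}.

Assume \eqref{eq-const}. Then the grading is locally constant on $S$, and it extends to $\Omega$ as in the proof of Theorem \ref{thm-A}. Its pieces form a local system $K$ on $q^{-1}(\Omega)$ with $L\simeq q_*K$. Let $\SK$ be the regular connection with solutions $K$. Let $g$ be the regular function whose branches are the means $g_i$ of the $g_{ik}$. By \eqref{eq-star}, the isomorphism $L\simeq q_*K$ and its inverse are bounded for the growth norms of $\SA$ and $q_*(\SE^g\otimes\SK)$. So (d) follows from Proposition \ref{prop-norm} (ii).
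\end{proof}

\begin{proposition}\label{prop-point}
Let $N\ge2$ and $\SM=\Ex(\SR)$. Let $S\subset\Omega$ be an affine open set over which $\check\SR$ is lisse, and fix any $w_0\in S$. The conditions of Theorem \ref{thm-C} hold if and only if the grading of $L_{w_0}$ does not depend on $\theta\in\RR$.
\end{proposition}

\begin{proof}
The preceding proof shows that these conditions are equivalent to \eqref{eq-const}. Let $A\subset S$ be the set of points at which the grading does not depend on $\theta$. Every point of $S$ lies in a ball $B$ on which, for some $\theta_0$, all the angles $\theta_0+n\pi/2$ $(n\in\ZZ)$ are non-singular. Since $S$ is connected, it suffices to show that such a ball is contained in $A$ as soon as it meets $A$.

If $B$ meets $A$, the gradings at these angles coincide on all of $B$. Let $w\in B$. By \eqref{eq-star}, the projectors of this common grading do not increase any of the norms $\nu^\eta_w$. By \eqref{eq-char} they therefore preserve every $\Phi^{w,\theta}_\alpha$.

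Let $u\ne0$ in $\Phi^{w,\theta}_\alpha$ be homogeneous for the common grading. Compute $\nu_w^\eta(u)$ by \eqref{eq-star} from both decompositions, for general $\eta$ near $\theta$. The phases have distinct values at $w$, so the weight of $u$ is that of $g_\alpha$. Hence the grading at $(w,\theta)$ is the common one, and $w\in A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-poly}]
Here $\Lambda\simeq X$ is the graph of $df$, with multiplicity one, and $q$ is the gradient map. Since $q$ is finite, $\SM^\wedge$ is a connection on all of $Y$, as shown in the proof of Theorem \ref{thm-A}. So $L$ is constant.

If (c) holds, then $L|_\Omega\simeq q_*K$ by Theorem \ref{thm-C}, with $K$ of rank one. The monodromy of $q_*K$ is trivial, so it does not permute the sheets. As $q^{-1}(\Omega)$ is connected, $q$ has degree one. A finite birational morphism onto $Y$ is an isomorphism. Conversely, if $q$ is an isomorphism, then $\SM^\wedge$ has rank one and (b) holds.

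Finally, the gradient map of a general polynomial of degree $e\ge3$ is finite of degree $(e-1)^N>1$.
\end{proof}

\begin{example}
When $q$ is not finite, the conditions of Theorem \ref{thm-C} can hold in any rank. Let $H:\CC^n\to\CC^n$ be a dominant polynomial map, and put $f(x,y)=\langle y,H(x)\rangle$ on $\CC^{2n}$. Integrating first over $y$, we see that $(\SE^f)^\wedge$ is the direct image of $\SE^{-\langle x,\xi\rangle}$ by $(x,\xi)\mapsto(\xi,H(x))$. So (b) holds wherever $H$ is a finite \'etale covering, and the rank is the degree of $H$.
\end{example}

\end{document}
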